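\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vs}{\varsigma}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Convergence and completeness of $(1,k)$ tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

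\begin{document}
\maketitle

\begin{abstract}
Bershtein, Grigorev and Shchechkin solved a modified Riemann--Hilbert problem by Fourier series of Virasoro conformal blocks with $c=1-6(k-1)^2/k$, assuming that these series define analytic functions. We remove the assumption for every $k$ and any number $n$ of punctures. The series converge in the whole radially ordered domain and extend holomorphically to the universal cover of the configuration space.

We also prove a converse. The monodromy and the BPZ equations cut out a space of dimension exactly $k^{n-3}$, and the series form a basis of it. This gives an isomonodromic definition of the space of $k$-tau functions and shows that it does not depend on the channel.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Context.}
The Painlev\'e VI tau function is a Fourier series of $c=1$ Virasoro conformal blocks \cite{GIL}. Iorgov, Lisovyy and Teschner \cite{ILT} explained why: with two degenerate fields inserted, such a series has constant monodromy, so it solves a Riemann--Hilbert (RH) problem. For $c=1$ the analytic side is understood. The series expands a Fredholm determinant \cite{GL}, and isomonodromic tau functions are holomorphic on the universal cover of the configuration space \cite{Miwa}.

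Bershtein, Grigorev and Shchechkin \cite{BGS} carried the construction over to
\begin{equation}
c=1-6\frac{(k-1)^2}{k},\qquad k\in\ZZ_{>0}.
\end{equation}
They build on the case $k=2$ studied in \cite{BS} and on a proposal of Teschner involving triplet algebras. Their main result \cite[Theorem 4.4]{BGS} says that correlators of periodic vertex operators solve a $k$-modified RH problem. It is conditional on the analyticity of the blocks and of their infinite sums. They conjecture that the sums converge for all $k$, and they ask for an isomonodromic definition of the resulting space of $k$-tau functions.

Known results do not supply the missing hypothesis. In the usual parametrization we have $b^2=-k$. Le Floch \cite{LF}, extending \cite{ABT}, proves that a single four-point block has a positive radius of convergence when $b^2<0$, but for more points he needs $b^2\notin\mathbb R$. Global results are available for $c>25$ \cite{BGKRX}, and for $C_1$-cofinite modules \cite{Huang}, a class that excludes Verma modules.

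\paragraph{Results of the paper.}
We treat all $k\ge1$ and $n\ge3$. The local system is generic in the explicit sense of Definition~\ref{def:generic}.

Theorem~\ref{thm:main} proves the convergence conjecture and makes the main theorem of \cite{BGS} unconditional and global. The tau function, the RH solution, and the correlators with any even number $N$ of degenerate fields converge absolutely wherever their arguments are radially ordered. They continue holomorphically along every path in the configuration space. As a consequence, individual Virasoro blocks at these central charges have the same two properties (Corollary~\ref{cor:blocks}).

Theorem~\ref{thm:complete} is the converse. For $N\ge n-3$, consider the functions that have the given monodromy and local exponents in each of $N$ variables and satisfy the BPZ equations. They form a space of dimension exactly $k^{n-3}$, and the correlators are a basis of it. This answers the question of \cite{BGS}. It also shows that the $k$-tau functions of different channels are related by constant matrices (Corollary~\ref{cor:crossing}).

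The proof has three parts.
\begin{itemize}
\item We bound the AGT sum uniformly in the intermediate momenta, by writing the logarithm of each term as an integral and completing a square. This is a form of the logarithmic energy of Nekrasov and Okounkov \cite{NO}. As in \cite{LF}, bounded shifts of the factors are harmless.
\item With $n-3$ degenerate fields, the BPZ equations determine all derivatives in the punctures, as in the quantum Garnier system (see \cite{Teschner}). Constant monodromy turns them into a linear system of finite rank, which gives the continuation. Systems of finite rank play a similar role in \cite{Huang}.
\item When the sphere degenerates, a solution is dominated by $k$ Laurent modes in each neck. This bounds the dimension.
\end{itemize}

\paragraph{Discussion.}
We do not treat local systems that are non-generic in every channel. We also do not compute the connection matrices, which should be related to the crossing kernels of \cite{RT}. The authors of \cite{BGS} mention a related project of other authors, which we have not seen.

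\paragraph{Plan of the paper.}
Section~\ref{sec:RH} describes the local systems and the RH problem. Section~\ref{sec:CFT} defines the correlators and proves that they converge when the ratios of the points are small. Sections~\ref{sec:sol} and~\ref{sec:tau} prove the two theorems. Two computations are placed in the appendix.

\section{Local systems and the modified RH problem}\label{sec:RH}

Throughout, $\vs,\vs'\in\{+,-\}$ and
\[
h=\frac{3k-2}{4},\qquad \hat\theta=\theta+\frac{k-1}{2},\qquad
\Delta(P)=\frac{P^2}{k}-\frac{(k-1)^2}{4k},\qquad \Delta_\theta=\Delta(\hat\theta).
\]
We put $t_1=0$ and $t_n=\infty$, which is no loss by Remark~\ref{rem:Mobius}. Let $\cT$ be the universal cover of the space of tuples $(t_2,\dots,t_{n-1})$ of distinct points of $\CC^\times$. The radial domain $|t_2|<\dots<|t_{n-1}|$ is convex in the coordinates $\log t_j$, and we fix a lift of it to $\cT$.

\subsection{Generic local systems}

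Let $\rho$ be an $\mathrm{SL}_2(\CC)$ local system on the punctured sphere, with monodromies $M_i$ satisfying $M_n\cdots M_1=1$. Let $e^{\pm2\pi\ri\theta_i}$ be the eigenvalues of $M_i$, and $e^{\pm2\pi\ri\sigma_j}$ those of $M_j\cdots M_1$. We take $\sigma_1=\theta_1$ and $\sigma_{n-1}=1-k-\theta_n$.

\begin{definition}\label{def:generic}
The parameters $(\theta,\sigma)$, and the local system $\rho$, are \emph{generic} if
\[
2\theta_i\notin\ZZ,\qquad 2\sigma_j\notin\ZZ,\qquad
\theta_j\pm\sigma_j\pm\sigma_{j-1}\notin\ZZ\quad(2\le j\le n-1),
\]
for all indices and all choices of signs.
\end{definition}

The last condition makes $\rho$ irreducible on the pair of pants around $t_j$.

\paragraph{Gluing.}
For $t$ in the radial domain let $K_j=\{|t_j|<|z|<|t_{j+1}|\}$. In an eigenframe of the monodromy along $K_j$, a holomorphic section of the flat bundle is a column $f^{(j)}=(f_+,f_-)^T$ with $f_\pm\in z^{\pm\sigma_j}\mathcal O(K_j)$. Across the arc $0<\Im\log(z/t_j)<2\pi$ of the circle $|z|=|t_j|$ we have
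\begin{equation}\label{eq:glue}
f^{(j-1)}=F_jf^{(j)}
\end{equation}
with a constant matrix $F_j$. Irreducible rank two local systems on a pair of pants are rigid. Hence $\theta$ and $\sigma$ determine $F_j$ up to diagonal matrices on both sides. After a change of frames, one parameter $s_j\in\CC^\times$ remains for each $2\le j\le n-2$. These are the Fenchel--Nielsen angles. An explicit choice of $F_j$ is given in \eqref{eq:F}.

\subsection{The modified RH problem}

We extend the flat bundle to a holomorphic vector bundle $\cE_t$ on $\CP$. A section is declared regular at $t_i$ if its components in an eigenframe of $M_i$ lie in $(z-t_i)^{\theta_i}\mathcal O$ and $(z-t_i)^{1-k-\theta_i}\mathcal O$. At $t_n$ we use $1/z$ in place of $z-t_i$. Moving $t$ with constant monodromy gives a bundle $\cE$ on $\CP\times\cT$.

A solution of the \emph{$k$-modified RH problem} \cite[Definition 4.3]{BGS} is a matrix $\Phi(z)$ whose two rows are sections of $\cE_t$. Near $t_i$ it has the form
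\[
\Phi(z)=H_i(z)\operatorname{diag}\big((z-t_i)^{\theta_i},(z-t_i)^{1-k-\theta_i}\big)C_i
\]
with $H_i$ holomorphic and $C_i$ constant and invertible. We call $\Phi$ \emph{nondegenerate} if all $H_i(t_i)$ are invertible.

For even $N$ we put $p_N=2h(N-2)\in\ZZ$ and define the bundle
\[
\cE_N=\cE(p_N\infty)^{\boxtimes N}\quad\text{on }(\CP)^N\times\cT .
\]

\section{Vertex operators and their correlators}\label{sec:CFT}

\subsection{Periodic vertex operators}

Let $\mathbb M_P$ be the Verma module of weight $\Delta(P)$. It is irreducible if $2P\notin\ZZ$. Our $P$ is $-p$ in the notation of \cite{BGS}. Let $V^\theta_{P',P}(y)$ be the primary vertex operator of weight $\Delta_\theta$ from $\mathbb M_P$ to $\mathbb M_{P'}$, normalized by $\langle P'|V^\theta_{P',P}(y)|P\rangle=y^{\Delta(P')-\Delta(P)-\Delta_\theta}$. The degenerate fields have weight $h$ and act on $\mathbb M_P$ by
\begin{equation}\label{eq:psi}
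\psi_\vs=n_\vs(P)\,V^{k/2}_{P+\vs k/2,\,P},\qquad n_+=1,\qquad
n_-(P)=\frac1{\Gamma(1-2P)\Gamma(1-k+2P)}.
\end{equation}

Let $G_k$ be the function of \cite[Section 4.1]{BGS}. We use only that it is entire, that its zeros lie in $\ZZ_{\le0}$, and that $G_k(x+k)=\Gamma(x)G_k(x)$. The normalization of \cite{BGS} is
\begin{equation}\label{eq:N}
\cN_\theta(P',P)=e^{\pi\ri\frac{(P'-P)^2-\hat\theta^2}{k}}\,
\frac{\prod_\pm G_k\big(1-\theta\pm(P'+P)\big)\,G_k\big(k+\theta\pm(P'-P)\big)}
{G_k(1-2P')\,G_k(k+2\theta)\,G_k(1+2P)}.
\end{equation}
Put $\mathcal H_j=\bigoplus_{r\in\frac12\ZZ}\mathbb M_{\hat\sigma_j+kr}$ and $s_{n-1}=1$. For $2\le j\le n-1$, the \emph{periodic vertex operator} $\bar V_j$ from $\mathcal H_{j-1}$ to $\mathcal H_j$ has the components
\[
s_j^{r'}\,\cN_{\theta_j}(P',P)\,V^{\theta_j}_{P',P},\qquad
P=\hat\sigma_{j-1}+kr,\quad P'=\hat\sigma_j+kr',\quad r'-r\in\ZZ .
\]
Its other components are zero. For generic parameters, all these values of $\cN$ and $n_\pm$ are finite and nonzero.

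\paragraph{Correlators.}
Let $N$ be even. Let $o=(y_1\prec\dots\prec y_m)$ be an ordering of the variables $t_2,\dots,t_{n-1},z_1,\dots,z_N$ in which $t_2\prec\dots\prec t_{n-1}$. Insert $\bar V_j$ at $t_j$ and $\psi_{\vs_a}$ at $z_a$, and call the field at $y_i$ simply $O_i$. This gives formal series with values in $(\CC^2)^{\otimes N}$:
\begin{equation}\label{eq:corr}
\Psi_N^o=\langle\hat\sigma_{n-1}|O_m(y_m)\cdots O_1(y_1)|\hat\sigma_1\rangle,\qquad
u_N^o=\operatorname{sgn}(o)\prod_{z_a\succ z_b}(z_a-z_b)^{2h}\,\Psi_N^o .
\end{equation}
Here $(z_a-z_b)^{2h}=z_a^{2h}(1-z_b/z_a)^{2h}$, and $\operatorname{sgn}(o)$ is the sign of the order of the $z_a$ relative to $z_1\succ\dots\succ z_N$. The series $\tau=u_0^o$ is the \emph{$k$-tau function}.

Our $\psi_-$ differs from that of \cite{BGS} by a constant multiple of $\sin2\pi P$. For $N=2$ this only rescales rows and columns, so $u_2^o$ is the matrix of \cite[Theorem 4.4]{BGS} up to constant factors. For odd $k$ this factor supplies a sign needed in Lemma~\ref{lem:local}.

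Let $\Delta_y$ be the weight of the field at $y$, and put $D_y=y\partial_y+\Delta_y$. The null vector $L_{-1}^2-kL_{-2}$ and scale covariance give the following equations for every block in $\Psi_N^o$:
\begin{equation}\label{eq:BPZ}
\begin{gathered}
\frac1k\Big(D_{z_a}-\frac k4\Big)^2\Psi=\bigg[\frac{\hat\theta_1^2}{k}
+\sum_{y\ne z_a}\Big(\frac{z_a}{z_a-y}D_y+\frac{\Delta_y\,z_ay}{(z_a-y)^2}\Big)\bigg]\Psi
\quad(1\le a\le N),\\
\sum_yD_y\Psi=\frac{\hat\theta_n^2-\hat\theta_1^2}{k}\,\Psi .
\end{gathered}
\end{equation}
We refer to the whole system as the \emph{BPZ equations}.

\subsection{Exchange relations}

Let $\mathsf e_{\vs\vs'}$ be the antisymmetric symbol with $\mathsf e_{+-}=1$, and let $c_k=(-1)^{k-1}(k-1)!/\pi$.

\begin{lemma}\label{lem:local}
On $\mathbb M_P$, with $2P\notin\ZZ$, we have
\[
(z_1-z_2)^{2h}\psi_\vs(z_1)\psi_{\vs'}(z_2)=-(z_2-z_1)^{2h}\psi_{\vs'}(z_2)\psi_\vs(z_1).
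\]
Every matrix element is a finite sum of monomials. At $z_1=z_2$ both sides are equal to $c_k\binom{2k-2}{k-1}\sin(2\pi P)\,\mathsf e_{\vs\vs'}\cdot\mathrm{Id}$.
\end{lemma}

\begin{proof}
Identify $\mathbb M_P$ with a Fock module. Let $E_\lambda$ be the normally ordered exponential that shifts $P$ by $\lambda$, so that $E_\lambda(z)E_\mu(w)=(z-w)^{2\lambda\mu/k}{:}E_\lambda(z)E_\mu(w){:}$. Since $n_-(P)=c_k\sin(2\pi P)\binom{k-1-2P}{k-1}$, the screening construction \cite[Section 3.2]{BGS} reads
\[
\psi_+=E_{k/2},\qquad
\psi_-(z)=c_k\sin(2\pi P)\operatorname{Res}_{w=z}(w-z)^{-k}\,{:}E_{-k}(w)E_{k/2}(z){:}\,dw .
\]
Apart from the sine factors, the left side of the lemma is therefore $(z_1-z_2)^{2k-1}$ times an iterated residue of a normally ordered product against a kernel. For the signs $++$, $+-$, $-+$, $--$ the kernels are
\[
1,\qquad R_2=(w_2-z_2)^{-k}(z_1-w_2)^{-k},\qquad R_1=(w_1-z_1)^{-k}(w_1-z_2)^{-k},\qquad (w_1-w_2)^{2k}R_1R_2 .
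\]
The residues have poles at $z_1=z_2$ of orders at most $0$, $2k-1$, $2k-1$, $2k-2$ respectively. This gives the finiteness, and the vanishing at $z_1=z_2$ for equal signs.

Exchanging the two fields changes the sign of $(z_1-z_2)^{2k-1}$. For opposite signs, the kernel and the sine each acquire a further factor $(-1)^k$. Finally, $\operatorname{Res}_{w_2=z_2}R_2\,dw_2=\binom{2k-2}{k-1}(z_1-z_2)^{1-2k}$.
\end{proof}

The next lemma is the periodic fusion relation of \cite{ILT,BGS}, in our normalization. Put
\begin{equation}\label{eq:F}
(F_j)_{\vs\vs'}=e^{\pi\ri\left(\frac k2+(2\vs-\vs')P-\vs P'\right)}\,
\frac{\cos\pi(\hat\theta_j+\vs P'+\vs'P)}{\sin(2\pi\vs'P')}\,s_j^{\vs'/2},
\qquad (P,P')=\Big(\hat\sigma_{j-1},\hat\sigma_j+\frac k2\Big).
\end{equation}
The right side is invariant under shifts of $(P,P')$ by $(1,0)$, $(0,1)$ and $(\frac k2,\frac k2)$.

\begin{lemma}\label{lem:fusion}
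Let $v\in\mathbb M_{\hat\sigma_{j-1}+kr}$ and $v'\in\mathbb M^*_{\hat\sigma_j+kr'}$ be homogeneous, with $r'-r\in\frac12+\ZZ$, and let $x=z/t$. The columns
\[
g_\vs=\langle v'|\bar V_j(t)\psi_\vs(z)|v\rangle,\qquad g'_\vs=\langle v'|\psi_\vs(z)\bar V_j(t)|v\rangle
\]
converge for $|x|<1$ and $|x|>1$ respectively. They continue along all paths in $\CC\setminus\{0,1\}$, and $g$ continues to $F_jg'$ across the arc $0<\arg x<2\pi$. Near $x=1$ their entries lie in $(1-x)^{\theta_j}\mathcal O+(1-x)^{1-k-\theta_j}\mathcal O$.
\end{lemma}

The proof is in Appendix~\ref{app:fusion}. From now on $\rho$ is the local system glued by \eqref{eq:glue} and \eqref{eq:F}. By Section~\ref{sec:RH}, every generic local system has this form.

\paragraph{Local trivializations.}
Take highest weight vectors with $r=0$, $r'=\frac12$, and take $t=1$. Then $g_+$ and $g_-$ are independent solutions of a hypergeometric equation with exponents $\theta_j$ and $1-k-\theta_j$ at $x=1$. Let $Y_j(x)$ be the matrix with columns $g$ and $(1-x)\partial_xg$. Its Wronskian does not vanish, and the two exponents at $x=1$ are distinct. So the columns of $Y_j(z/t_j)$ form a frame of $\cE_t$ on the annulus $|t_{j-1}|<|z|<|t_{j+1}|$, including the point $t_j$.

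Write $Y_j^{\rm in}$ for the expansion of $Y_j$ at $0$, and $Y_j^{\rm out}$ for the expansion of $F_j^{-1}Y_j$ at $\infty$. For any $g$ in Lemma~\ref{lem:fusion}, the function $x^{-kr}Y_j^{-1}g$ is holomorphic on $\CC^\times$ and has power growth at both ends. It is thus a Laurent polynomial. Hence
\begin{equation}\label{eq:formal}
Y_j^{\rm in}(z/t)^{-1}\,\bar V_j(t)\psi(z)=Y_j^{\rm out}(z/t)^{-1}\,\psi(z)\bar V_j(t)
\end{equation}
is an identity of formal series, and each of its matrix elements is a finite sum.

\subsection{Convergence for small ratios}

\paragraph{The AGT formula.}
For partitions $\lambda,\mu$, with arm and leg lengths $a$ and $l$, define the multiset
\[
\Gamma_{\lambda\mu}=\{a_\lambda(\square)+1+k\,l_\mu(\square)\}_{\square\in\lambda}
\cup\{-a_\mu(\square)-k(l_\lambda(\square)+1)\}_{\square\in\mu}.
\]
For pairs of partitions $\vec\lambda=(\lambda^+,\lambda^-)$ and $\vec\mu=(\mu^+,\mu^-)$ put
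\[
Z(\eta|P,\vec\lambda;P',\vec\mu)=\prod_{\vs,\vs'}\ \prod_{\gamma\in\Gamma_{\lambda^\vs\mu^{\vs'}}}
(\eta+k-1+\vs P-\vs'P'+\gamma).
\]
Let $\xi_i=y_i/y_{i+1}$. Write the block $\langle P_m|V^{\eta_m}_{P_m,P_{m-1}}(y_m)\cdots V^{\eta_1}_{P_1,P_0}(y_1)|P_0\rangle$ as its leading monomial times $\sum_{\mathbf d}\mathcal F_{\mathbf d}\,\xi^{\mathbf d}$. The theorem of Alba, Fateev, Litvinov and Tarnopolskiy \cite{AFLT}, at $b^2=-k$, states that
\begin{equation}\label{eq:AGT}
\sum_{\mathbf d}\mathcal F_{\mathbf d}\,\xi^{\mathbf d}=\prod_{i<j}\Big(1-\frac{y_i}{y_j}\Big)^{-\frac2k(\eta_i+k-1)\eta_j}
\sum_{\vec\lambda_1,\dots,\vec\lambda_{m-1}}
\frac{\prod_{i=1}^{m}Z(\eta_i|P_{i-1},\vec\lambda_{i-1};P_i,\vec\lambda_i)}
{\prod_{i=1}^{m-1}Z(0|P_i,\vec\lambda_i;P_i,\vec\lambda_i)}\prod_{i=1}^{m-1}\xi_i^{|\vec\lambda_i|},
\end{equation}
where $\vec\lambda_0$ and $\vec\lambda_m$ are empty.

\begin{lemma}\label{lem:AGT}
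Suppose that $|\eta_i|\le B$ and $|\Im P_i|\le B$ for all $i$, and that $\operatorname{dist}(2P_i,\ZZ)\ge1/B$ for $0<i<m$. Put $x_i=\Re P_i$. Then
\[
|\mathcal F_{\mathbf d}|\le C^{\,1+|\mathbf d|+\sum_ix_i^2},
\]
where $C$ depends only on $k$, $m$ and $B$.
\end{lemma}

\begin{proof}
The number of tuples of partitions of total size $|\mathbf d|$ grows at most exponentially, and so do the coefficients of the prefactor. It therefore suffices to bound one fraction $T$ in \eqref{eq:AGT} with $\sum_i|\vec\lambda_i|=|\mathbf d|$. Its numerator and its denominator each have $4|\mathbf d|$ linear factors.

To a factor of $Z(\eta|P_i,\vec\lambda_i;P_j,\vec\lambda_j)$ attach the real number $w=\vs x_i-\vs'x_j+\gamma+\frac{k-1}2$. The factor equals $w+O(1)$. The factors of the denominator are bounded away from zero: they are nonzero integers if $\vs=\vs'$, and lie in $\pm2P_i+\ZZ$ otherwise. With $\phi_0=1/(k+1)$ we have
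\[
\int_0^{\phi_0}(1-\cos w\phi)\frac{d\phi}{\phi}=\log(1+|w|)+O(1).
\]
Let $\chi_{ij}(\phi)=\sum_we^{\ri w\phi}$, summed over the factors attached to $(i,j)$. Since numerator and denominator have equally many factors, the constant terms of the integrands cancel:
\begin{equation}\label{eq:logT}
\log|T|\le O(|\mathbf d|)+\int_0^{\phi_0}\Re\Big(\sum_{i=1}^{m-1}\chi_{ii}-\sum_{i=1}^m\chi_{i-1,i}\Big)\frac{d\phi}\phi .
\end{equation}

Put $\omega=4\sin\frac\phi2\sin\frac{k\phi}2$ and $U_\lambda=\sum_{(\alpha,\beta)\in\lambda}e^{\ri\phi(\beta-\frac12-k(\alpha-\frac12))}$, where $\alpha$ labels rows and $\beta$ labels columns. The standard character formula \cite[Theorem 2.11 and its proof]{NY} gives
\[
\sum_{\gamma\in\Gamma_{\lambda\mu}}e^{\ri\phi(\gamma+\frac{k-1}2)}=U_\lambda+\overline{U_\mu}-\omega\,U_\lambda\overline{U_\mu}.
\]
Hence $\chi_{ij}=(W_iW_j-X_i\overline{X_j})/\omega$, where
\[
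W_i=2\cos x_i\phi,\qquad X_i=\sum_\vs e^{\ri\vs x_i\phi}\big(1-\omega\,U_{\lambda_i^\vs}\big).
\]
As $\chi_{00}=\chi_{mm}=0$, the real part in \eqref{eq:logT} equals
\[
\sum_{i=1}^m\frac{(W_i-W_{i-1})^2-|X_i-X_{i-1}|^2}{2\omega}\ \le\ \sum_{i=1}^m\frac{(W_i-W_{i-1})^2}{2\omega}.
\]
Here we used $\omega\ge\mathrm{const}\cdot\phi^2>0$ on $(0,\phi_0]$. By scaling, $\int_0^\infty(1-\cos x\phi)^2\phi^{-3}d\phi$ is a finite multiple of $x^2$. So the integral in \eqref{eq:logT} is at most $O(\sum_ix_i^2)$.
\end{proof}

\begin{remark}
The same proof works for every real $k>0$, provided that the internal $2P_i$ stay away from $\ZZ+k\ZZ$. It gives a positive radius of convergence for any number of points when $b^2<0$, a case not covered in \cite{LF}.
\end{remark}

\begin{prop}\label{prop:small}
For generic parameters there is $\varepsilon\in(0,1)$ such that all the series $\Psi^o_N$ converge absolutely when $|\xi_i|\le\varepsilon$ for all $i$. The convergence is locally uniform in $\log y_i$, $s_j^{1/2}$, $\theta$ and $\sigma$. The number $\varepsilon$ can be chosen independent of $s$ and locally constant in $(\theta,\sigma)$.
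\end{prop}

\begin{proof}
Fix $x_0\notin\ZZ$. Stirling's formula, the reflection formula and the functional equation of $G_k$ give, for $q\in\ZZ$ of either sign,
\[
\log|G_k(x_0+q)|=\frac{q^2}{2k}\log|q|+O(1+q^2).
\]
By genericity this applies to every factor in \eqref{eq:N}. With $x=kr$ and $x'=kr'$, it follows that $k\log|\cN|$ equals
\[
(x+x')^2\log|x+x'|+(x-x')^2\log|x-x'|-2x^2\log|2x|-2x'^2\log|2x'|
\]
up to $O(1+x^2+x'^2)$. This expression is continuous. It is homogeneous of degree two, because $(x+x')^2+(x-x')^2=2x^2+2x'^2$. So $\log|\cN|=O(1+x^2+x'^2)$. The factors $n_\pm$ grow polynomially.

The imaginary parts of the momenta are fixed, so $s$ and the arguments of the $y_i$ contribute only $e^{O(1+\sum|x_i|)}$. By Lemma~\ref{lem:AGT}, a term of $\Psi_N^o$ is at most
\[
e^{O(1+\sum|x_i|)}\prod_iC^{\,d_i+x_i^2}\,|\xi_i|^{d_i+x_i^2/k},
\]
with $C$ independent of $s$ and $y$. This is summable when all $|\xi_i|$ are small.
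\end{proof}

\section{Correlators as solutions of the RH problem}\label{sec:sol}

\subsection{The main theorem}

Let $\kappa=c_k\binom{2k-2}{k-1}\sin2\pi\hat\theta_1\ne0$. From now on $\mathsf e$ denotes the flat antisymmetric tensor of $\rho$ with $\mathsf e_{+-}=1$ in the frame of $K_1$.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $n\ge3$, let $(\theta,\sigma)$ be generic, let $s\in(\CC^\times)^{n-3}$, and let $N\ge0$ be even.
\begin{enumerate}
\item[i)] Each series $\Psi^o_N$ converges absolutely and locally uniformly in the whole domain $0<|y_1|<\dots<|y_m|$.
\item[ii)] The series $u_N^o$ are expansions of a single holomorphic section $u_N$ of $\cE_N$ over $(\CP)^N\times\cT$. It depends holomorphically on $\theta$, $\sigma$ and $s^{1/2}$. In particular, $\tau$ is holomorphic on $\cT$.
\item[iii)] For every $t\in\cT$ and every $z_0$ other than a puncture, the matrix $\Phi(z,z_0)=\kappa^{-1}\mathsf e^{-1}u_2(z_0,z)$ solves the $k$-modified RH problem for $\rho$, and $\Phi(z_0,z_0)=\tau\cdot\mathbf 1$. If $\tau(t)\ne0$, then $\Phi$ is nondegenerate for all but finitely many $z_0$.
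\end{enumerate}
\end{theorem}

\subsection{Monodromy for well separated punctures}

\begin{prop}\label{prop:far}
Statement ii) holds over the part of $\cT$ where $|t_j/t_{j+1}|<\varepsilon^{4N+4}$ for $2\le j\le n-2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:local}, the formal series $u_N^o$ depends only on the annuli $K_{j(a)}$ in which $o$ places the variables $z_a$. Denote it by $u^{\mathbf j}$. Each degenerate field preceding $z_a$ shifts the momentum by $\pm k/2$ and contributes a factor $z_a^{2h}$, and $2h\equiv k/2\pmod\ZZ$. So the exponents of $z_a$ lie in $\vs_a\sigma_{j(a)}+\ZZ$, as they should for a section in $K_{j(a)}$.

Fix indices $i(a)\in\{2,\dots,n-1\}$. For any $\mathbf j$ with $j(a)\in\{i(a)-1,i(a)\}$, consider
\[
w^{\mathbf i}=\Big(\bigotimes_aY_{i(a)}(z_a/t_{i(a)})^{-1}\Big)u^{\mathbf j}.
\]
Here we take $Y^{\rm in}$ if $j(a)=i(a)-1$, and $Y^{\rm out}$ otherwise. This is a Laurent series in the $z_a$, and it does not depend on $\mathbf j$. Indeed, to change one $j(a)$, choose an ordering in which $z_a$ is next to $t_{i(a)}$ and apply \eqref{eq:formal}. The remaining factors are expanded in the same way before and after the exchange.

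Consider the $2^N$ tori on which each $|z_a|$ equals either $\varepsilon^{-a}|t_{i(a)-1}|$ or $\varepsilon^{a}|t_{i(a)+1}|$. In these formulas replace $|t_1|$ by an arbitrarily small number and $|t_n|$ by an arbitrarily large one. On each torus the variables are radially ordered with consecutive ratios at most $\varepsilon$. So $w^{\mathbf i}$ converges absolutely there, by Proposition~\ref{prop:small}. The domain of absolute convergence of a Laurent series is logarithmically convex. Hence $w^{\mathbf i}$ converges on $\prod_aA_{i(a)}$, where
\[
A_i=\{\varepsilon^{-N}|t_{i-1}|<|z|<\varepsilon^N|t_{i+1}|\}.
\]

Multiplying back by the matrices $Y_{i(a)}$ gives a holomorphic section of $\cE_N$ on this product. The annuli $A_i$ cover $\CC^\times$. Two of these sections agree on their connected overlap, because both equal the same convergent series $u^{\mathbf j}$ on an open part of it. So they glue to one section over $(\CC^\times)^N$.

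It remains to examine $0$ and $\infty$. Taking $z_a$ first in the ordering shows that its exponents at $0$ lie in $\theta_1+\ZZ_{\ge0}$ and $1-k-\theta_1+\ZZ_{\ge0}$. Taking $z_a$ last shows that its exponents at $\infty$ lie in
\[
2h(N-1)+\tfrac12-k+\vs_a\hat\sigma_{n-1}-\ZZ_{\ge0}.
\]
The leading values are $p_N-\theta_n$ and $p_N-(1-k-\theta_n)$. So the section extends to $(\CP)^N$. Holomorphy in $t$ and in the parameters follows from locally uniform convergence.
\end{proof}

Taking $z_{N-1}$ and $z_N$ first in the ordering, Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:diag}
u_N(z_1,\dots,z_{N-2},z,z)=\kappa\prod_{a\le N-2}(z_a-z)^{4h}\;u_{N-2}(z_1,\dots,z_{N-2})\otimes\mathsf e .
\end{equation}

\subsection{Analytic continuation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part ii).} By \eqref{eq:diag} it suffices to treat $N\ge n-3$. Consider the equations \eqref{eq:BPZ} for $z_1,\dots,z_{n-3}$ together with the last equation. The coefficients of the $n-2$ quantities $D_{t_i}\Psi$ form the Cauchy matrix $1/(1-t_iw_a)$, where $w_a$ runs over $1/z_1,\dots,1/z_{n-3},0$. This matrix is invertible when all the points are distinct. Therefore
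\begin{equation}\label{eq:evol}
\partial_{t_i}u_N=\mathcal D_iu_N,\qquad 2\le i\le n-1,
\end{equation}
in flat frames. Here $\mathcal D_i$ is a differential operator in the $z_a$ alone, and its coefficients are holomorphic as long as all the points are distinct.

Fix any $t^0\in\cT$ and a generic value of the parameters. Choose $p\ge p_N$ with $H^1(\CP,\cE_{t^0}(p\infty))=0$. By Grauert's theorem, the spaces $H_t=H^0(\CP,\cE_t(p\infty))$ form a holomorphic vector bundle of finite rank for $t$ near $t^0$ and nearby parameters.

Choose disjoint discs $U_1,\dots,U_N$ away from the punctures. A section that vanishes on $U_a$ is zero. So finitely many evaluations of components at points of $U_a$ form a basis of $H_{t^0}^*$, and hence of $H_t^*$ for $t$ in a ball $B$ around $t^0$. Consequently an element $u\in H_t^{\otimes N}$ is determined by a finite vector $v$ of its values on a grid in $\prod_aU_a$. The $z$-derivatives of $u$ on the grid are linear in $v$, with coefficients holomorphic in $t$ and the parameters.

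Suppose that $u_N$ has been continued to a nonempty open subset of $B$. Evaluating \eqref{eq:evol} on the grid gives there a linear system
\[
\partial_{t_i}v=\mathcal B_i(t)\,v,
\]
whose matrices $\mathcal B_i$ are holomorphic on all of $B$. Solving it along segments from one point extends $v$, and hence $u_N$, holomorphically to $B$. The extension is holomorphic in the parameters. The pole order $p_N$ and the BPZ equations persist by the identity theorem.

The ball $B$ depends only on $t^0$ and the parameters, not on the solution. Starting from Proposition~\ref{prop:far}, we can therefore continue $u_N$ along every path. Since $\cT$ is simply connected, ii) follows.

\emph{Part i).} Fix $o$ and the signs $\vs_a$. By ii), $\Psi_N^o$ extends holomorphically to all radially ordered values of $\log y_i$ and all $s_j^{1/2}\in\CC^\times$. Expand it as a Laurent series $\sum_{\mathbf r}s^{\mathbf r}\Psi_{\mathbf r}$. For small $\xi$, each $\Psi_{\mathbf r}$ is a multiple of a single block, that is, a monomial times a power series in $\xi$. After division by the monomial, $\Psi_{\mathbf r}$ is single valued and holomorphic for $0<|\xi_i|<1$. So the power series converges in the unit polydisc.

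Now apply Cauchy's inequalities in $s$ and $\xi$ on a torus $|\xi_i|=\varrho_i<1$. Over one period, the modulus of the monomial varies by a factor $e^{O(1+|\mathbf r|)}$. Hence every term of the double series is $O(R^{-|\mathbf r|})$ on the torus, uniformly in $\mathbf d$, for every $R$. The numbers $\Re\Delta(P_i)$ are bounded below. So the double series converges absolutely for $|\xi_i|<\varrho_i$.

\emph{Part iii).} Since $p_2=0$, the rows of $\Phi$ are sections of $\cE_t$. Its value at $z=z_0$ is given by \eqref{eq:diag}. Nondegeneracy is proved in Appendix~\ref{app:nondeg}.
\end{proof}

\begin{corr}\label{cor:blocks}
Let $c=1-6(k-1)^2/k$. Consider an $n$-point block in the channel above, with arbitrary external weights and with $2\sigma_j\notin\ZZ$ for $2\le j\le n-2$. It converges for $|t_2|<\dots<|t_{n-1}|$ and extends holomorphically to $\cT$.
\end{corr}

\begin{proof}
For generic $\theta$, the block is a nonzero multiple of the coefficient of $s^0$ in $\tau$. The other values of $\theta$ form a locally finite union of hyperplanes. By Lemma~\ref{lem:AGT}, the block is holomorphic across such a hyperplane for $t$ in an open set. So its negative Laurent coefficients in a transversal coordinate vanish for all $t\in\cT$. The intersections of the hyperplanes are removable by Hartogs' theorem. Convergence in the polydisc follows as in part i).
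\end{proof}

\begin{remark}\label{rem:Mobius}
The Ward identities for $L_{-1},L_0,L_1$ extend a solution of \eqref{eq:BPZ} uniquely to arbitrary positions of $t_1$ and $t_n$. The equations then take the M\"obius covariant form
\[
\frac1k\partial_{z_a}^2\Psi=\sum_{y\ne z_a}\Big(\frac{\Delta_y}{(z_a-y)^2}+\frac{\partial_y}{z_a-y}\Big)\Psi ,
\]
where $y$ runs over the other $z_b$ and all $n$ punctures. In each $z_a$, the function $u$ transforms as a section of $\cE\otimes\mathcal O(p_N)$. So Theorem~\ref{thm:main} also covers the setting of \cite{BGS}, in which $t_1$ and $t_n$ are finite and nonzero. The proof of part i) is unchanged.
\end{remark}

\section{The space of $k$-tau functions}\label{sec:tau}

\subsection{An isomonodromic definition}

\begin{definition}\label{def:S}
For even $N$, let $\cS_N(\rho)$ be the space of holomorphic sections $u$ of $\cE_N$ over $(\CP)^N\times\cT$ such that $\Psi=\prod_{a<b}(z_a-z_b)^{-2h}u$ satisfies the BPZ equations \eqref{eq:BPZ}.
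\end{definition}

This definition uses only $\rho$ and the exponents $\theta_i$. For $\mathbf l\in\{0,\dots,k-1\}^{n-3}$, let $u_{N,\mathbf l}$ and $\tau_{\mathbf l}$ be the correlators with $\sigma_j$ replaced by $\sigma_j+l_j$, for $2\le j\le n-2$. These shifts do not change the matrices $F_j$. So $u_{N,\mathbf l}\in\cS_N(\rho)$ by Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:complete}
Let $\rho$ be generic and let $N\ge n-3$ be even. Then $\dim\cS_N(\rho)=k^{n-3}$, and the $u_{N,\mathbf l}$ form a basis. For each $u\in\cS_N(\rho)$ there is a function $\tau_u$ on $\cT$ such that
\begin{equation}\label{eq:tauu}
u(x_1,x_1,\dots,x_{N/2},x_{N/2})=\kappa^{N/2}\prod_{a<b}(x_a-x_b)^{8h}\;\tau_u\;\mathsf e^{\otimes N/2}.
\end{equation}
The map $u\mapsto\tau_u$ is an isomorphism onto the span of the $k$-tau functions $\tau_{\mathbf l}$.
\end{theorem}

By a \emph{channel} we mean an ordering of the punctures together with a system of loops giving $M_n\cdots M_1=1$.

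\begin{corr}\label{cor:crossing}
Suppose that $\rho$ is generic in two channels. After analytic continuation and a M\"obius change of coordinate, the two families of $k^{n-3}$ tau functions are related by an invertible matrix that does not depend on $t$.
\end{corr}

\begin{proof}
In the covariant form of Remark~\ref{rem:Mobius}, Definition~\ref{def:S} does not refer to a channel. Neither does \eqref{eq:tauu}, up to a constant factor. So both families are bases of the same space.
\end{proof}

The main task is to prove that $\dim\cS_N(\rho)\le k^{n-3}$. In the rest of the section we multiply $\Psi$ by $\prod_yy^{\Delta_y}$, so that $D_y$ becomes $y\partial_y$.

\subsection{Low modes}

\paragraph{Reduction to $n-3$ variables.}
Suppose that $N>n-3$. Expand the component $\vs_N=+$ of $\Psi$, in the frame of $K_1$, as $z_N\to0$. Its exponents lie in $\frac k4+\hat\theta_1+\ZZ$. By \eqref{eq:BPZ}, the leading exponent $a$ satisfies $(a-\frac k4)^2=\hat\theta_1^2$. Since $2\hat\theta_1\notin\ZZ$, this forces $a=\frac k4+\hat\theta_1$.

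The coefficient of this power satisfies the BPZ equations in the remaining variables, with $\hat\theta_1$ replaced by $\hat\theta_1+\frac k2$. If it vanishes, then the whole component vanishes, and so $\Psi=0$ because $\rho$ is irreducible.

Repeating this step embeds $\cS_N(\rho)$ into a space $\cS$ of solutions of \eqref{eq:BPZ} in $n-3$ variables, with a shifted $\hat\theta_1$. We call these variables $z_2,\dots,z_{n-2}$. The elements of $\cS$ have the form $\Psi=\Omega u$. Here $u$ is a section of $\cE(p_N\infty)^{\boxtimes(n-3)}$, and $\Omega$ is a fixed monomial times $\prod_{l<j}(z_j-z_l)^{-2h}$. For $n=3$ the last equation of \eqref{eq:BPZ} already gives $\dim\cS\le1$, so assume that $n\ge4$.

\paragraph{Counting modes.}
Place $z_j$ in $K_j$. Each component of $\Psi$ is then a series in monomials $\prod_jz_j^{a_j}$, where
\[
a_j\in\tfrac k4+\vs_jP_j+\ZZ
\]
and $P_j\in\hat\sigma_j+\frac k2\ZZ$ is fixed. Since $2P_j\notin\ZZ$, we can choose $\zeta\in1+\ri\mathbb R$ such that the function $\nu(a)=\Re(\zeta a)$ satisfies $2\nu(P_j)\notin\ZZ$ for all $j$. Note that $\nu(a)=a$ for real $a$.

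Write $a_j=\frac k4+\vs_jP$ with $P\in P_j+\ZZ$. Then $|\nu(a_j)|<\frac k4$ means that $-\frac k2<\vs_j\nu(P)<0$. Exactly $k$ pairs $(\vs_j,a_j)$ satisfy this. All other pairs have $|\nu(a_j)|\ge\frac k4+2\beta$ for some fixed $\beta>0$.

Call a monomial \emph{low} if $|\nu(a_j)|<\frac k4$ for every $j$. Counted over all components, there are $k^{n-3}$ low monomials. We will show that their coefficients at one suitable point $t$ determine $\Psi$.

\paragraph{Norms.}
For large $\Lambda$, let $t^\Lambda$ be the point with $\log t_j=j\Lambda\zeta$. Let $B_\Lambda$ be the polydisc $|\log t_j-j\Lambda\zeta|\le1$. For $f=z^ag$ with $g$ single valued, put
\[
\|f\|_\ell=e^{\ell\nu(a)}\max_{|z|=e^\ell}|g|.
\]
This is comparable to the maximum of $|f|$ on the segment $\log z\in\ell\zeta+[0,2\pi]\ri$, and its logarithm is convex in $\ell$. For vectors we take the maximum over the components. For several variables we define $\|\Psi\|_{\bl}$ in the same way. All constants below are independent of $\Lambda$ and of the solution.

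\begin{lemma}\label{lem:Bernstein}
Let $t\in B_\Lambda$ and let $f$ be a section of $\cE_t(p_N\infty)$. Put $M(\ell)=\|Y_j(z/t_j)^{-1}f\|_\ell$ if $|\ell-j\Lambda|\le3$ for some $2\le j\le n-1$, and $M(\ell)=\|f\|_\ell$ otherwise. Then, for a constant $A$,
\[
M(\ell)\le e^{A(1+|\ell-\ell'|)}M(\ell')\qquad\text{for all }\ell,\ell'\in\mathbb R .
\]
\end{lemma}

\begin{proof}
Let $f\ne0$. The function $\log\|f\|_\ell$ is convex within each annulus $K_j$, and $\log\|Y_j^{-1}f\|_\ell$ is convex for $|\ell-j\Lambda|\le4$. Where $2\le|\ell-j\Lambda|\le4$, the two differ by a bounded amount, since $Y_j^{\pm1}$ are bounded there. So their difference quotients over unit intervals in this range also differ by a bounded amount.

It follows that $\log M$ is piecewise convex, and that at each of its $2(n-2)$ break points its value jumps by a bounded amount and its slope drops by at most a bounded amount. The local exponents of $f$ bound the slope from below as $\ell\to-\infty$, and from above as $\ell\to+\infty$. Hence all slopes are bounded.
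\end{proof}

Let $L$ be a large constant, and suppose that $j\Lambda+L\le\ell_j\le(j+1)\Lambda-L$ for all $j$. Near the corresponding torus, $\Omega$ is a monomial times a function bounded above and below. Apply Lemma~\ref{lem:Bernstein} in each variable and then Cauchy's formula. This bounds the first and second derivatives of $\Psi$ in the $\log z_j$ by $C\|\Psi\|_{\bl}$.

In the equation \eqref{eq:BPZ} for $z_j$, the coefficient of $D_{t_i}\Psi$ is $1$ for $i\le j$ and $0$ for $i>j$, up to $O(e^{-L})$. Together with the last equation, these coefficients form a small perturbation of a unitriangular matrix. So $\|D_{t_i}\Psi\|_{\bl}\le C\|\Psi\|_{\bl}$, and Gronwall's inequality gives
\begin{equation}\label{eq:Gronwall}
\|\Psi(t)\|_{\bl}\le C\,\|\Psi(t^\Lambda)\|_{\bl},\qquad t\in B_\Lambda .
\end{equation}

Let $\bmu$ be the middle position $\mu_j=(j+\frac12)\Lambda$, and let $\mathbf 1_j$ be the $j$-th unit vector.

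\begin{lemma}\label{lem:slope}
If $\Lambda$ is large enough, then for all $\Psi\in\cS$, all $j$ and both signs,
\[
\|\Psi(t^\Lambda)\|_{\bmu\pm\frac\Lambda4\mathbf 1_j}\le e^{(\frac k4+\beta)\frac\Lambda4}\,\|\Psi(t^\Lambda)\|_{\bmu}.
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails, for a fixed $j$ and the sign $+$, along a sequence of solutions with $\Lambda\to\infty$. Keep $\ell_i=\mu_i$ for $i\ne j$. By convexity, the slope of $\log\|\Psi(t^\Lambda)\|$ in $\ell_j$ is at least $\frac k4+\beta$ for $\ell_j\ge\mu_j+\Lambda/4$. Normalize $\Psi$ to have norm $1$ at $\ell_j=(j+1)\Lambda-L$.

\emph{Passing to the limit.} As coordinates use $x=z_j/t_{j+1}$ and the logarithms $\mathbf y$ of the other variables, centred at $t^\Lambda$ and at $\mu_i\zeta$. By \eqref{eq:Gronwall} and Lemma~\ref{lem:Bernstein}, the sequence is locally bounded. So a subsequence converges to a function $g(x,\mathbf y)$, and $g\ne0$ by the normalization. It has three properties.
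\begin{enumerate}
\item[(a)] Let $\gamma$ be the exponent of $z_j$ in the leading monomial of $\Omega$. Then $x^{-\gamma}Y_{j+1}(x)^{-1}g$ is holomorphic on $\CC^\times$, and by Lemma~\ref{lem:Bernstein} it is a Laurent polynomial of bounded degree. So, as a function of $x$, and with the other tensor indices fixed, $g$ lies in a fixed finite-dimensional space $H$.
\item[(b)] Every exponent $a$ of $g$ at $x=0$ has $\nu(a)\ge\frac k4+\beta$. This follows from the slope bound, which \eqref{eq:Gronwall} and Lemma~\ref{lem:Bernstein} extend to nearby $\mathbf y$ up to a constant factor.
\item[(c)] The equation \eqref{eq:BPZ} for $z_j$ becomes
\[
\Big[\frac1k\Big(x\partial_x-\frac k4\Big)^2-\mathsf E\Big]g
=\Big[\frac{x}{x-1}D_{t_{j+1}}+\frac{\Delta_{\theta_{j+1}}x}{(x-1)^2}\Big]g,
\qquad \mathsf E=\mathrm{const}+\sum_{y\prec z_j}D_y .
\]
Here $\mathsf E$ is an operator in $\mathbf y$ with constant coefficients. It commutes with the equation and preserves (a) and (b).
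\end{enumerate}

\emph{The limit vanishes.} The local system on the pair of pants around $t_{j+1}$ is irreducible. So an element of $H$ is zero if one of its two components at $x=0$ is zero. Since $\dim H<\infty$, there is a number $J$ such that an element of $H$ is zero as soon as one of its components has only exponents with $\nu(a)\ge\frac k4+J$.

The right side in (c) raises the order in $x$. So if $x^{\frac k4+\vs P}$ is the lowest power in the component $\vs$ of a solution, then $\mathsf E-P^2/k$ annihilates its coefficient. Starting from (b), we remove the lowest powers one at a time and obtain
\[
\mathcal P_+(\mathsf E)\,g=\mathcal P_-(\mathsf E)\,g=0,\qquad
\mathcal P_\vs(\mathsf E)=\prod_{\substack{P\in P_j+\ZZ\\ 0<\vs\nu(P)<J}}\Big(\mathsf E-\frac{P^2}{k}\Big).
\]
The map $P\mapsto P^2$ is injective on $P_j+\ZZ$, because $2P_j\notin\ZZ$. So $\mathcal P_+$ and $\mathcal P_-$ are coprime. Hence $g=0$, a contradiction.

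For the sign $-$, use the pair of pants around $t_j$ and the coordinate $x=t_j/z_j$. Adding $D_{z_j}\Psi$ to both sides of \eqref{eq:BPZ} turns its left side into $\frac1k(D_{z_j}+\frac k4)^2\Psi=\frac1k(x\partial_x-\frac k4)^2\Psi$. The limit equation again has the form (c), with $\mathsf E=\mathrm{const}+\sum_{y\preceq z_j}D_y$ and a right side that is $O(x)$. The exponents of $x$ lie in $\frac k4-\vs(P_j+\frac k2)+\ZZ$, and the same argument applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complete}}

\emph{Upper bound.} Let $c_{\mathbf a}$ be the coefficient of $\prod_jz_j^{a_j}$ in $\Psi(t^\Lambda)$, and put $R(\mathbf a)=\max_j|\nu(a_j)|$. Apply Cauchy's inequality at $\bmu\pm\frac\Lambda4\mathbf 1_j$, where $j$ attains the maximum and the sign is that of $\nu(a_j)$. With Lemma~\ref{lem:slope} this gives
\[
|c_{\mathbf a}|\,e^{\sum_j\mu_j\nu(a_j)}\le e^{-(R(\mathbf a)-\frac k4-\beta)\frac\Lambda4}\,\|\Psi(t^\Lambda)\|_{\bmu}.
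\]
A monomial that is not low has $R(\mathbf a)\ge\frac k4+2\beta$, and the number of monomials with $R(\mathbf a)\le R$ grows polynomially in $R$. So for large $\Lambda$, the monomials that are not low contribute at most $\frac12\|\Psi(t^\Lambda)\|_{\bmu}$ to the norm.

If the $k^{n-3}$ low coefficients vanish, it follows that $\Psi(t^\Lambda)=0$. Then $\Psi=0$ by \eqref{eq:Gronwall}. Thus $\dim\cS_N(\rho)\le\dim\cS\le k^{n-3}$.

\emph{Lower bound.} Iterating \eqref{eq:diag} gives \eqref{eq:tauu} for $u=u_{N,\mathbf l}$, with $\tau_u=\tau_{\mathbf l}$. It remains to show that the $\tau_{\mathbf l}$ are linearly independent. We follow the idea of \cite[Section 4.3]{BGS}.

The function $\tau_{\mathbf l}$ is a sum, with nonzero coefficients, of the blocks with momenta $\mathbf P\in\hat\sigma+\mathbf l+k\ZZ^{n-3}$. These sets are disjoint for different $\mathbf l$. Up to a common factor, the block with momenta $\mathbf P$ is $\prod_j(t_j/t_{j+1})^{P_j^2/k}$ times a power series with constant term $1$. Distinct $\mathbf P\in\hat\sigma+\ZZ^{n-3}$ give distinct leading exponents, because $2\hat\sigma_j\notin\ZZ$.

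In a nontrivial linear combination of the $\tau_{\mathbf l}$, choose an occurring $\mathbf P$ that minimizes $\sum_j\Re P_j^2$. Its leading monomial appears in no other block of the combination. So the combination is not zero. \qed

\appendix
\section{Technical proofs}

\subsection{Proof of Lemma~\ref{lem:fusion}}\label{app:fusion}

Let $P=\hat\sigma_{j-1}+kr$, $P'=\hat\sigma_j+kr'$, $\theta=\theta_j$ and $X=\vs P+\vs'P'$. First take highest weight vectors, unit normalizations and $t=1$. The BPZ equation is then hypergeometric, and
\begin{align*}
g_\vs&=x^{\frac{1-k}2+\vs P}(1-x)^{\theta}\,
{}_2F_1\big(\tfrac12+\vs P+\hat\theta+P',\ \tfrac12+\vs P+\hat\theta-P';\ 1+2\vs P;\ x\big),\\
g'_{\vs'}&=x^{\frac12-k+\vs'P'}\big(1+O(1/x)\big).
\end{align*}
The exponents at $x=1$ are $\theta$ and $1-k-\theta$. Gauss's formula along $\arg x=\pi$ gives the connection matrix
\[
e^{\pi\ri(\frac k2+\vs P-\vs'P')}\,
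\frac{\Gamma(1+2\vs P)\,\Gamma(2\vs'P')}{\Gamma(\frac12+X+\hat\theta)\,\Gamma(\frac12+X-\hat\theta)} .
\]
Our normalizations multiply this entry by $s_j^{\vs'/2}$ and by
\[
\frac{\cN_\theta(P',P+\frac{\vs k}2)\;n_\vs(P)}{\cN_\theta(P'-\frac{\vs'k}2,P)\;n_{\vs'}(P'-\frac{\vs'k}2)}
=e^{\pi\ri(\vs'-\vs)(P'-P)}\cdot
\frac{\Gamma(\frac12-\vs\vs'\hat\theta+X)}{\Gamma(\frac12-\vs\vs'\hat\theta-X)}\cdot
\frac{\Gamma(1-2\vs'P')}{\Gamma(1+2\vs P)} .
\]
The three factors on the right come from the exponential in \eqref{eq:N}, from its numerator, and from its denominator combined with $n_\pm$. The reflection formula turns the product into the expression \eqref{eq:F} evaluated at $(P,P')$. By periodicity, this is $F_j$.

For general $v$ and $v'$, commute the Virasoro generators through the two fields. This produces $g$ and $g'$ from the highest weight case by one and the same scalar differential operator. The operator is a polynomial in the expressions
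\[
t^{q+1}\partial_t+z^{q+1}\partial_z+(q+1)(\Delta_\theta t^q+hz^q),\qquad q\in\ZZ .
\]
So the connection matrix is unchanged. These vector fields are tangent to the diagonal $z=t$, so they preserve each space $(z-t)^a\mathcal O$. \qed

\subsection{Nondegeneracy}\label{app:nondeg}

By Remark~\ref{rem:Mobius} we may assume that the puncture under study is at $0$. Let $\theta^+=\theta$ and $\theta^-=1-k-\theta$ be its exponents. In an eigenframe of the local monodromy, write
\[
(u_2)_{\vs\vs'}=z_1^{\theta^\vs}z_2^{\theta^{\vs'}}g_{\vs\vs'}(z_1,z_2),
\]
with $g$ holomorphic near the origin. As a function of $z_0=z_1$, the determinant of $H(0)$ is rational, and it is a nonzero multiple of $z_1^{1-k}\det g(z_1,0)$.

The terms of \eqref{eq:BPZ} that involve the other punctures raise the total degree in $(z_1,z_2)$. So the lowest homogeneous part of $\Psi_{\vs\vs'}$ solves the equations for $z_1$ and $z_2$ with these terms omitted. The indicial equations, first in $z_2$ and then in $z_1$, fix its leading monomial. The recursion in $z_2/z_1$ is nonresonant and fixes the rest. This part is therefore
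\[
\gamma_{\vs\vs'}(t)\,\big\langle\hat\theta+(\vs+\vs')\tfrac k2\,\big|\,\psi_\vs(z_1)\psi_{\vs'}(z_2)\,\big|\,\hat\theta\big\rangle
\]
for some function $\gamma_{\vs\vs'}$. Hence $g_{\pm\pm}(z_1,0)=O(z_1^{2k-1})$, while $g_{\pm\mp}(z_1,0)$ starts with a nonzero constant times $\gamma_{\pm\mp}z_1^{k-1}$.

Now set $z_1=z_2$. Comparing Lemma~\ref{lem:local} with $u_2(z,z)=\kappa\tau\,\mathsf e$ shows that $\gamma_{\pm\mp}$ are nonzero constant multiples of $\tau$. Thus
\[
\det g(z_1,0)=\mathrm{const}\cdot\tau^2z_1^{2k-2}+O(z_1^{2k-1}),\qquad\mathrm{const}\ne0 .
\]
If $\tau(t)\ne0$, the rational function $\det H(0)$ is not identically zero, so it has finitely many zeros. \qed

\end{document}
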